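\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=160mm,textheight=220mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cloc}{C_{loc}(\RR;\RR)}
\newcommand{\lloc}{L_{loc}(\RR;\RR)}
\newcommand{\forae}{\qquad\mbox{for~a.~e.~}\,}
\newcommand{\fort}{\qquad\mbox{for~}\,}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Short Existence Proof for Semi-Bounded Solutions]
{A Short Proof of the Existence of Semi-Bounded Global Solutions to
Functional Differential Equations with Volterra Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deal with the problem
$$
u'(t)=\ell_0(u)(t)-\ell_1(u)(t)+f(u)(t)\forae t\in\RR,\qquad u(t_0)=c,
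$$
in which $\ell_0$, $\ell_1$ are positive linear Volterra operators and $f$ is a
nonlinear Volterra operator. A theorem of Aguerrea and Hakl provides a global
solution that is non-negative and bounded on $(-\infty,t_0]$. We give a short
proof of it that relies only on the Schauder--Tychonoff and Arzel\`a--Ascoli
theorems. The solution is found directly on the half-line, as a fixed point of
the backward integral operator cut off at zero. The proof does not require the
memory of $\ell_0$ to be continuous, and this slightly improves the
corresponding result for equations with deviating arguments.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Delay equations are naturally solved forward in time. Several questions about
population models and wave profiles, however, ask for a solution with an
infinite past, which keeps its sign, stays bounded near $-\infty$, and passes
through a given point.

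This note is concerned with such solutions of the scalar equation
\begin{equation}
\label{eq}
u'(t)=\ell_0(u)(t)-\ell_1(u)(t)+f(u)(t)
\end{equation}
subject to
\begin{equation}
\label{ic}
u(t_0)=c.
\end{equation}
Throughout, $\ell_0,\ell_1,f:\cloc\to\lloc$ are continuous. The operators
$\ell_0$ and $\ell_1$ are linear and positive, that is, $\ell_i(v)\geq0$ if
$v\geq0$. The operator $f$ obeys the local Carath\'eodory conditions: to each
$r>0$ there corresponds $q_r\in L_{loc}(\RR;\RR_+)$ with $|f(v)|\leq q_r$ almost
everywhere for all $v$ such that $|v|\leq r$ on $\RR$.

The principal existence result for \eqref{eq}, \eqref{ic} is due to Aguerrea and
Hakl \cite[Theorem~2.1]{ah}, and we know of no proof other than theirs. They
solve the problem on intervals $[a_n,t_0]$ and $[t_0,b_n]$ by a principle of a
priori boundedness, and then let $a_n\to-\infty$ and $b_n\to+\infty$. This
requires the unique solvability of the associated linear problems, as well as
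theorems on differential inequalities to control the sign. Altogether the
argument uses seventeen lemmas and four quoted propositions.

Our aim is to show that this machinery can be avoided. A change of variable
turns the equation on $(-\infty,t_0]$ into $w'=N(w)$, where $N(w)\geq0$ for all
nondecreasing $w\geq0$. Backward integration from $t_0$ preserves monotonicity
but may destroy the sign, so we cut it off and solve
$$
w(t)=\max\left\{0,\;c-\int_t^{t_0}N(w)(s)\,ds\right\}.
$$
The key observation is that the cut-off does not affect a fixed point. If $w$
vanishes at some moment, then it vanishes at all earlier moments, and so does
$N(w)$ by the Volterra property. Hence the integral stops changing exactly when
it reaches $c$. This one step gives existence on the whole half-line together
with non-negativity. An elementary estimate then bounds the solution from above,
and a second cut-off continues it to the right.

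Two ingredients come from \cite{ah}: the comparison \eqref{comp} (see Lemmas~4.1
and~4.5 there) and the estimate in our Lemma~\ref{l.est} (see Lemmas~4.6 and~4.7
there). Both are proved below in a few lines. Functions that are monotone after
multiplication by an exponential weight are familiar from the exponential
ordering of Smith and Thieme \cite{st}. Truncation, continuation by steps, and
the use of fixed point theorems for Volterra operators are classical (see,
e.g., \cite{cor}). For global solutions of equations of mixed type we refer to
\cite{dv}. The further theorems of \cite{ah} on strict positivity and on
asymptotics are not revisited, apart from the existence of the limit at
$-\infty$.

The results are stated in Section~\ref{sec2} and specialized to equations with
deviating arguments in Section~\ref{sec3}. Section~\ref{sec4} contains four
lemmas, and Section~\ref{sec5} contains the proofs of the theorems. A population
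model is treated in Section~\ref{sec6}. The proof of the main result,
Theorem~\ref{t1}, consists of Section~\ref{sec4} and the first proof in
Section~\ref{sec5}.

\subsection{Basic notation}

We mostly keep the notation of \cite{ah}. Below, $I$ is a closed interval and
$D\subseteq\RR$.

$\RR_+=[0,+\infty)$ and $J=(-\infty,t_0]$.

$[x]_\alpha^\beta=\max\{\alpha,\min\{x,\beta\}\}$ for $\alpha\leq\beta$.

$C_{loc}(I;D)$ and $L_{loc}(I;D)$ consist of the continuous, resp. locally
integrable, functions $I\to D$. Convergence is uniform, resp. in the mean, on
compact subintervals.

$AC_{loc}(I;D)$ consists of the locally absolutely continuous functions
$I\to D$.

$C_0(\RR;D)$ consists of the bounded continuous functions $\RR\to D$, and
$\|v\|=\sup_{t\in\RR}|v(t)|$.

$V$ is the class of Volterra operators. A continuous $T:\cloc\to\lloc$ belongs to
$V$ if, for each $\tau\in\RR$, the equality $u=v$ on $(-\infty,\tau]$ implies
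$T(u)=T(v)$ almost everywhere on $(-\infty,\tau]$.

$V_{t_0}(\sigma)$, where $\sigma:J\to\RR$ is measurable and $\sigma(t)\leq t$
almost everywhere, is the class of continuous operators with memory $\sigma$.
This means that, given $u,v\in\cloc$, we have $T(u)(t)=T(v)(t)$ at almost every
$t\in J$ for which $u=v$ on $[\sigma(t),t]$.

$\mathcal{P}^+_{t_0}$ is the class of continuous linear operators $\ell$ with
$\ell(u)\geq0$ almost everywhere on $J$ for all nondecreasing
$u\in AC_{loc}(J;\RR_+)$.

Before an operator is applied to a function given on $(-\infty,b]$, that
function is extended to the right by its value at $b$. A solution on
$I=(-\infty,b]$ or $I=\RR$ is a function $u\in AC_{loc}(I;\RR)$ that satisfies
the equation almost everywhere on $I$. It is called global if $I=\RR$. Relations
between locally integrable functions are understood almost everywhere.

\section{Main Results}
\label{sec2}

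\subsection{Existence theorems}

We fix $\kappa>0$ and impose the following hypotheses on $f$. To the left of
$t_0$,
\begin{equation}
\label{fleft}
f(0)=0\quad\mbox{and}\quad f(v)\geq0\quad\mbox{on }J
\fort v\in C_0(\RR;[0,\kappa]).
\end{equation}
To the right of $t_0$, for every $v\in C_0(\RR;\RR)$ with $v(t_0)\geq0$ and
$|v|\leq\kappa$ on $J$,
\begin{equation}
\label{fright}
f(v)(t)\sgn v(t)\leq q(t,\|v\|)\forae t\geq t_0.
\end{equation}
Here $q:[t_0,+\infty)\times\RR_+\to\RR_+$ is locally integrable in the first
variable, nondecreasing in the second, and
\begin{equation}
\label{sub}
\lim_{x\to+\infty}\frac1x\int_{t_0}^bq(s,x)\,ds=0\fort b>t_0.
\end{equation}

\begin{theo}
\label{t1}
Suppose that $\ell_0,\ell_1,f\in V$, $\ell_0\in V_{t_0}(\sigma)$, and
\eqref{fleft}--\eqref{sub} hold. Suppose also that, for some
$\gamma\in AC_{loc}(J;(0,+\infty))$, the function $p=\ell_1(\gamma)/\gamma$
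satisfies
\begin{gather}
\label{gam}
\gamma'\leq-p\gamma\quad\mbox{on }J,\\
\label{mem}
\ell_0(1)\geq p\quad\mbox{on }J,\qquad
M:=\esssup_{t\in J}\int_{\sigma(t)}^tp(s)\,ds<+\infty.
\end{gather}
If $0\leq c\leq\kappa e^{-M}$, then \eqref{eq}, \eqref{ic} has a global solution
$u$ with
\begin{equation}
\label{bound}
0\leq u(t)\leq\kappa\fort t\leq t_0.
\end{equation}
\end{theo}

\begin{rem}
Theorem~\ref{t1} contains \cite[Theorem~2.1]{ah}. There it is assumed in addition
that $\sigma$ is continuous and that $q$ is continuous in its second variable,
and $M$ is defined as a supremum.
\end{rem}

The same lemmas give the monotone counterpart \cite[Theorem~2.2]{ah}.

\begin{theo}
\label{t2}
Suppose that $\ell_0,\ell_1,f\in V$, $\ell_0-\ell_1\in\mathcal{P}^+_{t_0}$, and
\eqref{fleft}--\eqref{sub} hold. If $0\leq c\leq\kappa$, then \eqref{eq},
\eqref{ic} has a global solution that satisfies \eqref{bound} and is
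nondecreasing on $J$.
\end{theo}

\subsection{Properties of solutions}

We also recover the convergence at $-\infty$ noted in \cite[Remark~2.1]{ah}.

\begin{theo}
\label{t3}
The solution in Theorem~\ref{t1} can be chosen so that the limit $u(-\infty)$
exists and equals $\inf_Ju$.
\end{theo}

\section{Equation with deviating arguments}
\label{sec3}

An important instance of \eqref{eq} is
\begin{equation}
\label{dev}
u'(t)=p_0(t)u(\mu_0(t))-p_1(t)u(\mu_1(t))+h(t,u(t),u(\nu(t))).
\end{equation}
We assume that $p_0,p_1\in L_{loc}(\RR;\RR_+)$, and that $\mu_0,\mu_1,\nu$ are
measurable, locally essentially bounded, and at most $t$ for almost every $t$.
The function $h$ is measurable in $t$ and continuous in $(x,y)$, and it has a
locally integrable majorant on each bounded set of $(x,y)$. Write
$$
P(t)=p_1(t)\exp\left(e\int_{\mu_1(t)}^tp_1(s)\,ds\right),\qquad
M_\mu=\esssup_{t\in J}\int_{\mu_0(t)}^tP(s)\,ds.
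$$

\begin{theo}
\label{t4}
Suppose that $M_\mu<+\infty$ and that, for almost every $t\leq t_0$,
$$
\int_{\mu_1(t)}^tp_1(s)\,ds\leq\frac1e,\qquad p_0(t)\geq P(t),\qquad
h(t,0,0)=0,\qquad h(t,\cdot,\cdot)\geq0\ \mbox{ on }[0,\kappa]^2.
$$
Suppose also that $h(t,x,y)\sgn x\leq q(t,|x|+|y|)$ for almost every $t\geq t_0$
and all $x,y\in\RR$, with $q$ as in Section~\ref{sec2}. If
$0\leq c\leq\kappa e^{-M_\mu}$, then \eqref{dev}, \eqref{ic} has a global
solution satisfying \eqref{bound} and $u(-\infty)=\inf_Ju$.
\end{theo}

\begin{rem}
In \cite[Theorem~3.1]{ah} the value $c=\kappa e^{-M_\mu}$ is excluded, because
$\mu_0$ has to be replaced there by a continuous minorant. Here we can simply
take $\sigma=\mu_0$.
\end{rem}

\section{Auxiliary Propositions}
\label{sec4}

\subsection{Preliminaries}

We use the Schauder--Tychonoff theorem \cite{ty,gd} in the following form: a
continuous self-map of a nonempty closed convex subset of a Fr\'echet space has a
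fixed point if its range is relatively compact.

\begin{lemma}
\label{l.fix}
Let $I$ be a closed interval, $a\in I$, $d\in\RR$, and $\alpha\leq\beta$. Let
$K\subseteq C_{loc}(I;\RR)$ be nonempty, closed, and convex. Let
$N:K\to L_{loc}(I;\RR)$ be continuous, with $|N(v)|\leq g$ for all $v\in K$ and
a fixed $g\in L_{loc}(I;\RR_+)$. If the operator
$$
T(v)(t)=\left[d+\int_a^tN(v)(s)\,ds\right]_\alpha^\beta
$$
maps $K$ into itself, then it has a fixed point.
\end{lemma}

\begin{proof}
The function $x\mapsto[x]_\alpha^\beta$ is bounded and $1$-Lipschitz. Hence $T$
is continuous, $T(K)$ is uniformly bounded, and
$|T(v)(t)-T(v)(s)|\leq\int_s^tg$ for $s\leq t$. By the Arzel\`a--Ascoli theorem,
$T(K)$ is relatively compact in $C_{loc}(I;\RR)$, so the Schauder--Tychonoff
theorem applies.
\end{proof}

Given $p\in L_{loc}(J;\RR_+)$, we shall use the integrating factor
\begin{equation}
\label{E}
E(t)=\exp\left(\int_t^{t_0}p(s)\,ds\right),\qquad\mbox{for which}\qquad
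\left(\frac zE\right)'=\frac{z'+pz}{E}\quad\mbox{if }z\in AC_{loc}(J;\RR).
\end{equation}

\subsection{An a priori estimate}

\begin{lemma}
\label{l.est}
Let $\ell_0\in V_{t_0}(\sigma)$, and let $p\in L_{loc}(J;\RR_+)$ satisfy
\eqref{mem}. If $u\in AC_{loc}(J;\RR_+)$ and
\begin{equation}
\label{ineq}
u'+pu\geq\ell_0(u)\quad\mbox{on }J,
\end{equation}
then $u(s)\leq e^Mu(t)$ whenever $s\leq t\leq t_0$.
\end{lemma}

\begin{proof}
Fix $s\in J$ and put $m=\min_{[s,t_0]}u$. Let $r$ be the largest point of
$[s,t_0]$ with $\int_s^rp\leq M$. For almost every $t\in(r,t_0]$ we have
$\int_s^tp>M\geq\int_{\sigma(t)}^tp$, so $\sigma(t)>s$. Thus $u=\max\{u,m\}$ on
$[\sigma(t),t]$, and
$$
\ell_0(u)(t)=\ell_0(\max\{u,m\})(t)\geq m\,\ell_0(1)(t)\geq m\,p(t)
\forae t\in(r,t_0].
$$
By \eqref{E} and \eqref{ineq}, the non-negative function $(u-m)/E$ is therefore
nondecreasing on $[r,t_0]$. If it has a zero in this interval, then it vanishes
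at $r$. Consequently $u(\tau)=m$ for some $\tau\in[s,r]$. Finally, $u/E$ is
nondecreasing on $J$ because $\ell_0(u)\geq0$, whence
$u(s)\leq u(\tau)\exp\big(\int_s^\tau p\big)\leq me^M$.
\end{proof}

\subsection{Solutions on the half-line and their continuation}

For $c\geq0$, let $K_c$ be the set of all continuous nondecreasing functions
$w:J\to[0,c]$. It is nonempty, closed, and convex.

\begin{lemma}
\label{l.back}
Let $N:K_c\to L_{loc}(J;\RR_+)$ be continuous, with $N(w)\leq g$ for all
$w\in K_c$ and a fixed $g\in L_{loc}(J;\RR_+)$. Assume that $N(w)=0$ on
$(-\infty,\tau]$ whenever $w(\tau)=0$. Then some locally absolutely continuous
$w\in K_c$ satisfies $w'=N(w)$ on $J$ and $w(t_0)=c$.
\end{lemma}

\begin{proof}
For $w\in K_c$, the function $y_w(t)=c-\int_t^{t_0}N(w)(s)\,ds$ is nondecreasing
and at most $c$. Hence $[y_w]_0^c=\max\{y_w,0\}\in K_c$, and Lemma~\ref{l.fix}
yields $w\in K_c$ with $w=\max\{y_w,0\}$. Suppose that $y_w(s)<0$ for some $s$.
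Since $y_w(t_0)=c\geq0$, there is $\tau\in(s,t_0]$ with $y_w(\tau)=0$. Then
$w(\tau)=0$, so $N(w)=0$ on $[s,\tau]$ and $y_w(s)=y_w(\tau)=0$, a
contradiction. Thus $w=y_w$.
\end{proof}

\begin{lemma}
\label{l.forw}
Let $\ell_0,\ell_1,f\in V$, and let \eqref{fright} and \eqref{sub} hold. Then any
solution $u$ of \eqref{eq} on $J$ satisfying \eqref{bound} extends to a global
solution.
\end{lemma}

\begin{proof}
Put $L=\ell_0(1)+\ell_1(1)$, and divide $[t_0,+\infty)$ by points
$t_0<t_1<\dotsb\to+\infty$ so that $\int_{t_k}^{t_{k+1}}L\leq1/2$. By induction
and the Volterra property, it suffices to continue $u$ from $(-\infty,a]$ to
$(-\infty,b]$, where $a=t_k$ and $b=t_{k+1}$. The function $u$ is bounded on
$(-\infty,a]$, so by \eqref{sub} there is $R>\sup_{t\leq a}|u(t)|$ with
$$
|u(a)|+\int_a^bq(s,R)\,ds\leq\frac R2.
$$
Let $K$ be the set of continuous $v:[a,b]\to[-R,R]$ with $v(a)=u(a)$. For
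$v\in K$, let $\tilde v$ equal $u$ on $(-\infty,a]$ and $v$ on $[a,b]$, and put
$N(v)=\ell_0(\tilde v)-\ell_1(\tilde v)+f(\tilde v)$ on $[a,b]$. Since
$|N(v)|\leq RL+q_R$, Lemma~\ref{l.fix} yields $v\in K$ with
$$
v=[y]_{-R}^R,\qquad\mbox{where}\qquad y(t)=u(a)+\int_a^tN(v)(s)\,ds.
$$
The functions $y$ and $v$ have the same sign. Hence, by \eqref{fright} applied to
$\tilde v$,
$$
|y|'(t)=N(v)(t)\sgn v(t)\leq RL(t)+q(t,R)\forae t\in[a,b].
$$
Integration gives $|y|\leq R$. Therefore $v=y$, and $\tilde v$ is the required
continuation.
\end{proof}

\section{Proofs}
\label{sec5}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $E$ be given by \eqref{E} with $p=\ell_1(\gamma)/\gamma\geq0$. For
$w\in K_c$ write $u=Ew$. We first check that
\begin{equation}
\label{comp}
\ell_1(u)\leq pu\quad\mbox{on }J.
\end{equation}
By \eqref{E} and \eqref{gam}, $\gamma/E$ is nonincreasing, so
$u/\gamma=wE/\gamma$ is nondecreasing. Thus, for each rational $r\leq t_0$, we
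have $u\leq\frac{u(r)}{\gamma(r)}\gamma$ on $(-\infty,r]$. As $\ell_1$ is a
positive Volterra operator, it follows that
$$
\ell_1(u)(t)\leq\frac{u(r)}{\gamma(r)}\,\ell_1(\gamma)(t)\forae t\leq r.
$$
Discarding countably many null sets and letting $r\downarrow t$, we get
\eqref{comp}.

Now define a continuous operator $N:K_c\to L_{loc}(J;\RR)$ by
$$
N(w)=\frac1E\Big(\ell_0(u)+\big(pu-\ell_1(u)\big)+f(\min\{u,\kappa\})\Big),
\qquad u=Ew.
$$
The three summands are non-negative by the positivity of $\ell_0$, by
\eqref{comp}, and by \eqref{fleft}, respectively. Since $0\leq u\leq cE$, their
sum is at most $c\,\ell_0(E)+c\,pE+q_\kappa$. If $w(\tau)=0$, then $u=0$ on
$(-\infty,\tau]$, and so $N(w)=0$ there by \eqref{fleft} and the Volterra
property. Hence Lemma~\ref{l.back} provides $w\in K_c$ with $w'=N(w)$ and
$w(t_0)=c$.

The corresponding $u=Ew\geq0$ satisfies \eqref{ic} and $u'+pu=EN(w)$. This gives
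both \eqref{ineq} and
$$
u'=\ell_0(u)-\ell_1(u)+f(\min\{u,\kappa\})\quad\mbox{on }J.
$$
By Lemma~\ref{l.est}, $u\leq e^Mc\leq\kappa$ on $J$. Thus $u$ solves \eqref{eq}
on $J$ and satisfies \eqref{bound}, and Lemma~\ref{l.forw} extends it to $\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $N(w)=\ell_0(w)-\ell_1(w)+f(w)$ for $w\in K_c$. The inequality
$\ell_0(w)-\ell_1(w)\geq0$ on $J$ holds for piecewise linear $w\in K_c$, and
hence for all $w\in K_c$ by continuity. Thus
$0\leq N(w)\leq c\,\ell_0(1)+q_\kappa$. As above, $w(\tau)=0$ implies $N(w)=0$ on
$(-\infty,\tau]$. Now apply Lemmas~\ref{l.back} and~\ref{l.forw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Take the solution $u$ constructed in the proof of Theorem~\ref{t1}, and put
$z=u-\inf_Ju\geq0$. Since $u$ satisfies \eqref{ineq} and $\ell_0(1)\geq p$, the
function $z$ satisfies \eqref{ineq} too. Lemma~\ref{l.est} then gives
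$\limsup_{s\to-\infty}z(s)\leq e^M\inf_Jz=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Set $\ell_i(v)(t)=p_i(t)v(\mu_i(t))$, $f(v)(t)=h(t,v(t),v(\nu(t)))$,
$\sigma=\mu_0$, and $\gamma(t)=\exp\big(e\int_t^{t_0}p_1\big)$. Then
$p=P\leq ep_1=-\gamma'/\gamma$ on $J$, so \eqref{gam} and \eqref{mem} hold with
$M=M_\mu$. Conditions \eqref{fleft}--\eqref{sub} hold with $q(t,2x)$ in place of
$q(t,x)$. Hence Theorems~\ref{t1} and~\ref{t3} apply.
\end{proof}

\section{An Application}
\label{sec6}

The population model
\begin{equation}
\label{model}
u'(t)=-u(t)+G(u(t-\tau(t)))
\end{equation}
is studied in \cite[Section~6]{ah} for a continuous positive delay, and in that
case the solution is also shown to be strictly positive. Theorem~\ref{t4} lets us
treat measurable delays.

\begin{theo}
Let $\tau:\RR\to\RR_+$ be measurable and locally bounded, with
$M_\tau=\esssup_J\tau<+\infty$. Let $G:\RR_+\to\RR_+$ be continuous, with
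$G(0)=0$, $G(s)>s$ for $0<s<\kappa$, and $G(s)/s\to0$ as $s\to+\infty$. If
$c\in(0,\kappa)$ and $c\leq\kappa e^{-M_\tau}$, then \eqref{model}, \eqref{ic}
has a non-negative global solution satisfying \eqref{bound} and $u(-\infty)=0$.
\end{theo}

\begin{proof}
As in \cite{ah}, let $p_0$ be the indicator function of $J$, and take $p_1=1$,
$\mu_1(t)=t$, $\mu_0(t)=\nu(t)=t-\tau(t)$, $h(t,x,y)=G(|y|)-p_0(t)y$, and
$q(t,x)=\max_{[0,x]}G$. Theorem~\ref{t4} gives a global solution of
$u'(t)=-u(t)+G(|u(t-\tau(t))|)$ satisfying \eqref{ic} and \eqref{bound}, with a
limit $\theta=u(-\infty)\in[0,c]$. The function $e^tu(t)$ is nondecreasing, so
$u\geq0$ on $\RR$ and $u$ solves \eqref{model}. Outside a null set,
$u'(t)\to G(\theta)-\theta$ as $t\to-\infty$. Since $u$ is bounded on $J$, this
forces $G(\theta)=\theta$, and hence $\theta=0$.
\end{proof}

\end{document}
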